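\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rl}{\mathcal R_{\rm len}}
\newcommand{\Rend}{\mathcal R_{\rm end}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}
\DeclareMathOperator{\sign}{sign}
\numberwithin{equation}{section}
\title{Gaussian-efficient confidence intervals for unbounded means:\\
the exact tail threshold and the optimal remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
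\maketitle

\begin{abstract}
We study confidence intervals for a common conditional mean that are valid at
every sample size under martingale dependence. Ramdas and Martinez-Taboada
showed that a known moment bound of order $p>2$ allows such an interval to
agree to first order, at iid laws, with $\bar X_n\pm\sigma z_{1-\alpha/2}/\sqrt n$.
We determine exactly when this is possible, and how close the agreement can be.
First, for any family of moment or tail constraints, Gaussian efficiency is
attainable if and only if the constraints force $\Pp(|X-\mu|>t)=o(t^{-2})$
uniformly. A variance bound is therefore insufficient, while some models with
unbounded variance suffice. Second, we find the minimax order of the remainder
for every $p>2$. The expected endpoint error is $n^{2/p-3/2}$ for $p<4$, and
$\sqrt{\log n}/n$ for $p\ge4$ and for sub-Gaussian data. The earlier remainder
was of order $\sqrt{\log\log n/(n\log n)}$. The factor $\sqrt{\log n}$ is the
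exact cost of martingale validity. It affects only the center of our interval,
whose length is accurate to order $1/n$. Both results are attained by
closed-form intervals.
\end{abstract}

\section{Introduction}

The central limit theorem suggests estimating a mean by the interval
$\bar X_n\pm\sigma z_{1-\alpha/2}/\sqrt n$, with $\sigma$ replaced by an
estimate. That interval has no finite-sample guarantee, and no useful interval
has one without some prior restriction on the tails~\cite{BS}. Ramdas and
Martinez-Taboada~\cite{RM} recently reconciled the two goals for unbounded,
dependent data. Given a bound on a conditional central moment of order $p>2$,
they construct a finite-sample valid interval with the Gaussian endpoints as its
first-order limit.

Their theorem raises two questions. Which tail restrictions permit Gaussian
efficiency? And how fast can the Gaussian endpoints be approached? Their
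half-width contains a leftover-variance term of order
$\sqrt{\log\log n/(n\log n)}$, so its relative error decays only
logarithmically. We answer both questions with matching upper and lower bounds.

\subsection{Model, validity, and efficiency}
Let $\cP$ be a known class of centered laws on $\mathbb R$. The observations
$X_i$ are adapted to $(\F_i)$, and for an unknown constant $\mu$,
\begin{equation}\label{model}
 \text{the conditional law of }\xi_i:=X_i-\mu\text{ given }\F_{i-1}
 \text{ lies in }\cP\text{ almost surely.}
\end{equation}
The main example is $\cP_{p,M}$, the centered laws with $\E|\xi|^p\le M$.
Fix $\alpha\in(0,1)$ and put $z=z_{1-\alpha/2}$. An interval $I_n=[L_n,U_n]$ is
\emph{martingale-valid} if $\Pp(\mu\in I_n)\ge1-\alpha$ under every process
satisfying \eqref{model}. It is \emph{iid-valid} if this holds for the iid ones.

At an iid law with variance $0<\sigma^2<\infty$, the benchmark is
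\[
 I_n^*=[L_n^*,U_n^*]=\bar X_n\pm z\sigma/\sqrt n .
\]
As in~\cite{RM}, $I_n$ is \emph{Gaussian-efficient} if
$\sqrt n(|L_n-L_n^*|+|U_n-U_n^*|)\to0$. We specify the mode of convergence each
time. To measure the remainder, we use the risks
\[
 \Rend=\sup\E\bigl(|L_n-L_n^*|+|U_n-U_n^*|\bigr),\qquad
 \Rl=\sup\E\bigl||I_n|-|I_n^*|\bigr|.
\]
The suprema run over all $\mu$ and all iid laws in $\cP$ with $\sigma\ge\sigma_0$.
The number $\sigma_0>0$ only indexes the risk. Validity never assumes it, and
our final intervals do not use it.

\subsection{Prior work on Gaussian-efficient intervals}
For independent bounded observations, Gaussian-efficient valid intervals are
given by Romano and Wolf~\cite{RW}, Austern and Mackey~\cite{AM}, and Ming et
al.~\cite{Ming}. Derumigny, Girard, and Guyonvarch~\cite{DGG} treat iid data
with bounded kurtosis. Hammouda, Minsker, and Ndaoud~\cite{HMN} characterize
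the optimal length, up to constant factors, over iid classes defined by a
truncated standardized second moment. Martingale validity together with
first-order efficiency was obtained for bounded data in~\cite{MR} and for
unbounded data in~\cite{RM}. We know of no earlier characterization of the
admissible tails, and no matching second-order bounds under martingale validity.

We borrow several ideas. Spending observed squares in a Gaussian potential,
with an observable audit and a coarse fallback, comes from~\cite{RM}. The
underlying heat-equation argument, and the device of bounding an error in terms
of itself, are classical in martingale normal approximation~\cite{Bolt,Fan}.
Our step sizes are those of~\cite{MR}, which builds on the target recalculation
of Vor\'a\v cek and Orabona~\cite{VO}. Our weights are an observed-variance
analogue of the stick-breaking weights of Hadad et al.~\cite{Hadad}. Hiding a
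rare distant atom, as in Theorem~\ref{thm:nec}, goes back to~\cite{BS} and is
also used in~\cite{HMN}.

\subsection{A brief summary of our results}
The first result is a characterization. For classes defined by moment or tail
constraints, Gaussian efficiency is attainable exactly when
\begin{equation}\label{T}
 t^2G(t)\to0\quad(t\to\infty),\qquad\text{where }
 G(t):=\sup_{P\in\cP}P(|\xi|>t).
\end{equation}
The second result gives the minimax orders of the two risks among
martingale-valid intervals.
\begin{center}
\begin{tabular}{lcc}
\toprule
Class & Length risk $\Rl$ & Endpoint risk $\Rend$\\
\midrule
$\cP_{p,M}$, $2<p<4$ & $n^{2/p-3/2}$ & $n^{2/p-3/2}$\\
$\cP_{p,M}$, $p\ge4$, or sub-Gaussian & $1/n$ & $\sqrt{\log n}/n$\\
\bottomrule
\end{tabular}
\end{center}
Three of these entries equal the cost of estimating $\sigma$, so validity is
free at those orders. One might expect $1/n$ in the fourth entry too, and that
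rate is attainable under iid validity. We prove that it is impossible under
martingale validity, even when $\sigma$ is known.

\subsection{Paper outline}
Section~\ref{sec:threshold} proves the characterization.
Sections~\ref{sec:upper} and~\ref{sec:lower} give the upper and lower bounds in
the table. The longer proofs are in the appendices. Throughout,
$S_j=\sum_{i\le j}\xi_i$, $\E_i=\E[\,\cdot\mid\F_i]$, and $[x]_T$ is the
projection of $x$ onto $[-T,T]$. An independent standard normal variable is
denoted by $Z$, with distribution function $\Phi$ and density $\phi$. Other
symbols are local to a construction and its proof.

\section{Gaussian efficiency at the exact tail threshold}\label{sec:threshold}

\subsection{An audited Wald interval}
Assume \eqref{T}, and put $g(t)=tG(t)+\int_t^\infty G(u)\,du$. Then
$\E_{i-1}|\xi_i|\ind\{|\xi_i|>t\}\le g(t)$ and $tg(t)\to0$.
Let $N$ be the least power of two with $N\ge n$. Let $\eps$ be the smallest
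number of the form $\alpha/(20j)$, $j\in\mathbb N$, such that
\begin{equation}\label{tuning}
 T:=\eps^{30}\sqrt N\ge1/\eps\qquad\text{and}\qquad \sqrt N\,g(T)\le\eps^4 .
\end{equation}
Every fixed $\eps$ satisfies \eqref{tuning} for large $N$, so $\eps\to0$. For
the finitely many $n$ with no admissible $\eps$, report
$\bar X_n\pm(n^{-1/2}+2g(1))/\alpha$. Otherwise set
\[
 k=\lceil\eps^8n\rceil,\qquad
 s_j^2=\frac1j\sum_{i\le j}[X_i-\bar X_n]_T^2,\qquad t=z_{1-\alpha/2+2\eps}.
\]
The audit asks whether an initial segment has the same spread as the full
sample:
\begin{equation}\label{audit}
 \eps\le s_n\le1/\eps,\qquad |s_k-s_n|\le\eps^6.
\end{equation}
If it passes, report
\begin{equation}\label{wald}
 \boxed{\ I_n=\bar X_n\pm(t+4\eps)\,s_n/\sqrt n.\ }
\end{equation}
If it fails, report $I_n=\bar X_n\pm\eps^6$.

\begin{theorem}[Sufficiency]\label{thm:suff}
For any class $\cP$ satisfying \eqref{T}, the interval $I_n$ is
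martingale-valid for every $n$. It is almost surely Gaussian-efficient at every
iid law with $0<\sigma^2<\infty$.
\end{theorem}

The proof is in Appendix~\ref{app:suff}. The efficiency argument in~\cite{RM}
uses a polynomial strong-law rate for the sample variance, which is unavailable
here. Clipping the squares replaces that rate by a summable deviation bound
under every finite-variance law. The center is not clipped, so it needs no
correction. The theorem covers, for example, $G(t)\le1/(t^2\log t)$ for large
$t$, where conditional variances may be infinite.

\subsection{The tail condition is necessary}
Call $\cP$ an \emph{envelope class} if it consists of all centered $P$ with
$\int f(|x|)\,dP\le1$ for every $f\in\mathcal H$. Here $\mathcal H$ is any
family of nondecreasing functions $f:[0,\infty)\to[0,\infty]$ with $f(0)=0$.
Moment bounds, Orlicz bounds, and tail bounds all have this form. A law
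$P\in\cP$ is \emph{interior} if $0<\sigma^2<\infty$ and
$\sup_{f\in\mathcal H}\int f(|x|)\,dP<1$.

\begin{theorem}[Necessity]\label{thm:nec}
Let $\cP$ be an envelope class that violates \eqref{T}. Every martingale-valid
sequence of intervals fails to be Gaussian-efficient, even in probability, at
every interior law. Every iid-valid sequence fails at some interior law.
\end{theorem}
\begin{proof}
Take $\mu=0$. There are $c>0$ and $t_j\to\infty$ with $t_j^2G(t_j)>c$. By
Markov's inequality, $f(t_j)\le t_j^2/c$ for all $f\in\mathcal H$. Suppose $I_n$
is efficient in probability at an interior law $P$ with
$\sup_f\int f(|x|)\,dP\le1-\beta$, where $\beta>0$.

\step{Step 1: hide a distant atom.}
The bounded function $w(x)=(\sign x-\E_P\sign\xi)/\E_P|\xi|$ satisfies
$\E_Pw=0$ and $\E_P\xi w=1$. Put $b=c\beta/2$, $\pi=b/t_j^2$, and
$\theta=\pi t_j/(1-\pi)$. The laws
\[
 Q_\pm=(1-\pi)(1\pm\theta w)P+\pi\delta_{\mp t_j}
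\]
are centered. They lie in $\cP$ for large $j$, because
$\int f(|x|)\,dQ_\pm\le(1+o(1))(1-\beta)+\beta/2$.
Fix $K\ge1$ and take $n=\lfloor t_j^2/K^2\rfloor$, so that $n\pi\to b/K^2$ and
$\sqrt n\theta\to b/K$.

Suppose each observation is drawn from $P$, $Q_+$, or $Q_-$, and condition on
the atom component never being used. In the two schemes below, the resulting
likelihood ratio against $P^n$ has second moment at most
$(1+\theta^2\E_Pw^2)^n=O(1)$. Hence $I_n$ still agrees with $I_n^*$ to first
order in probability.

\step{Step 2: an adaptive scheme.}
Draw the first half of the sample from $P$. Draw the rest from $Q_+$ if the
first-half sum is nonnegative, and from $Q_-$ otherwise. By the central limit
theorem, the lower limit of the miscoverage is at least
\[
 e^{-b/(2K^2)}\,\Pp\bigl(|Z_1+Z_2+s\sign Z_1|>z\bigr),\qquad s=\frac b{2K\sigma},
\]
where $Z_1,Z_2$ are independent $N(0,1/2)$. The probability equals $\alpha$ at
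$s=0$, where its derivative is $2\phi(z)\E[\sign Z_1\mid Z_1+Z_2=z]>0$. The gain
is of order $1/K$ and the loss is of order $1/K^2$. For large $K$ this
contradicts martingale validity.

\step{Step 3: an iid scheme.}
Under $Q_+^n$ the corresponding bound is
$e^{-b/K^2}\Pp(|Z+b/(K\sigma)|>z)$. Take $\beta=1/2$ and choose $K$ with
$e^{-b/K^2}>\alpha$. For small $\eta>0$, the law
$P=(1-\eta)\delta_0+\eta(\delta_{t_1}+\delta_{-t_1})/2$ is interior with this
$\beta$, and its variance is so small that the bound exceeds $\alpha$.
\end{proof}

\begin{corollary}
Let $f$ be finite and nondecreasing with $f(0)=0$. Under the single constraint
$\E_{i-1}f(|\xi_i|)\le1$, a valid interval that is efficient at all
nondegenerate finite-variance laws in the class exists if and only if
$f(t)/t^2\to\infty$. In particular, none exists for $\cP_{2,M}$.
\end{corollary}
\begin{proof}
Markov's inequality and symmetric three-point laws give
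$\min\{1,1/f(2t)\}\le G(t)\le1/f(t)$. Apply Theorems~\ref{thm:suff}
and~\ref{thm:nec}.
\end{proof}

\section{The optimal remainder under a moment bound}\label{sec:upper}

Now let $\cP=\cP_{p,M}$ with $p>2$, and rescale so that $M=1$. Put
\[
 q=\min\{p,4\},\qquad \beta_n=n^{2/q-1}.
\]
Then $\E_{i-1}|\xi_i|^q\le1$. We first build an interval tuned to a floor
$\sigma_0\in(0,1]$, and remove the floor in Section~\ref{sec:floor}.

\subsection{Weights that exhaust a variance budget}
A variance budget fixed in advance must include slack, and unspent slack widens
the interval. We instead reweight the observations as they arrive, so that
almost none of the budget remains.

Let $h\ge1$ be an integer constant, $N=n+h$, and $m_i=N-i$. For $i\ge2$, let
$k_i$ be the largest power of two not exceeding $\min\{i-1,n/2\}$, and write
$k=k_n$. Let $c_i$ and $v_i$ be the sample mean and variance of the first $k_i$
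observations, with $v_i$ projected onto $[\sigma_0^2,1]$. Note that
$k_i\ge i/4$, and that $(c_i,v_i)=(c_n,v_n)$ for all $i>k$.

Start from $r_0=r_1=1$ and $a_1=0$. With $\chi(w)=1+w^2/(1+w^2)$, set for $i\ge2$
\begin{equation}\label{weights}
 \boxed{\ \lambda_i=\frac{\ind\{i\le\tau\}}{\sqrt{m_{i-1}v_i}},\qquad
 a_i=\lambda_i\sqrt{r_{i-1}},\qquad
 r_i=\frac{r_{i-1}}{\chi(\lambda_i(X_i-c_i))}.\ }
\end{equation}
Here $r_i$ is the unspent budget, and $r_{i-1}-r_i$ is approximately
$a_i^2(X_i-c_i)^2$. The stopping time $\tau$ is the first $i$ at which one of
the checks below fails, or $n$ if none does. The first check keeps spending on
schedule:
\begin{equation}\label{check1}
 1/2\le Nr_i/m_i\le2 .
\end{equation}
The second is used only when $q=4$ and $i>k$. Put $\eta=1/20$. Let $\kappa$ be
the projection onto $[-\sigma_0^{-3},\sigma_0^{-3}]$ of the skewness estimate
$k^{-1}\sum_{j\le k}[(X_j-c_n)/\sqrt{v_n}]_{n^\eta}^3$. With
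$R_j=[(X_j-c_n)/\sqrt{v_n}]_{m_{j-1}^\eta}$, require
\begin{equation}\label{check2}
 |\Gamma_i|\le m_i^{-(1+\eta)/2},\qquad
 \Gamma_i:=\sum_{j=k+1}^i m_{j-1}^{-3/2}
 \Bigl\{R_j^3-\frac\kappa2(3R_j^2-1)\Bigr\}.
\end{equation}

\begin{proposition}[A Berry--Esseen bound with observed variance]\label{prop:tail}
There are $h$ and $C$, depending only on $(q,\sigma_0)$, such that under
\eqref{model}, for all $n\ge\max\{h,4\}$ and $t\in\mathbb R$,
\[
 \Pp\Bigl(\sum_{i\le n}a_i\xi_i>t+3\sqrt{r_\tau\log m_\tau}\Bigr)
 \le\Phi(-t)+C\beta_n .
\]
\end{proposition}

For $p\ge4$ the error is $O(n^{-1/2})$. General martingale Berry--Esseen bounds
lose a factor $\log n$, even with bounded increments and deterministic total
conditional variance~\cite{Bolt}. The check \eqref{check2} removes that factor.
It detects steering of the third moment, and this lets us add an Edgeworth term
to the Gaussian potential. The proof is in Appendix~\ref{app:tail}.

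\subsection{A closed-form interval}
With $A=\sum_{i\le n}a_i$ and $\widehat\mu=A^{-1}\sum_{i\le n}a_iX_i$, define
\begin{equation}\label{raw}
 \boxed{\ \widetilde I_n=\widehat\mu\pm
 \frac{z+K\beta_n+3\sqrt{r_\tau\log m_\tau}}{A},\ }\qquad
 J_n=\bar X_n\pm4\sqrt{\frac{\log n}{\alpha n}} .
\end{equation}
Report $\widetilde I_n$ if $n\ge n_0$ and $\widetilde I_n\subseteq J_n$.
Otherwise report $J_n$.

\begin{proposition}[Coverage and accuracy with a floor]\label{prop:floor}
There are $K$ and $n_0$, depending only on $(q,\sigma_0,\alpha)$, for which the
reported interval is martingale-valid for every $n\ge2$. Over iid laws with
$\sigma\ge\sigma_0$, it satisfies $\Rl=O(\beta_n/\sqrt n)$. It also satisfies
$\Rend=O(\beta_n/\sqrt n)$ if $q<4$, and $\Rend=O(\sqrt{\log n}/n)$ if $q=4$.
\end{proposition}
\begin{proof}[Proof of coverage]
Chebyshev's inequality shows that $J_n$ is valid. For a sharper bound, clip the
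$\xi_i$ at $T=\sqrt{n/\log n}$. Some term changes with probability at most
$nT^{-q}$, and the conditional means of the clipped terms sum to at most
$\sqrt{n\log n}$ in absolute value. Freedman's inequality~\cite{Freedman} bounds
the probability that the centered clipped sum exceeds $3\sqrt{n\log n}$ in
absolute value by $2n^{-3/2}$. Thus $\Pp(\mu\notin J_n)=O(\beta_n)$.

The weights and $\tau$ are unchanged when all observations change sign. Applying
Proposition~\ref{prop:tail} to both signs bounds the total miscoverage by
$2\Phi(-z-K\beta_n)+C'\beta_n$. This is at most $\alpha$ if $K=C'/\phi(z+1)$
and $n_0\ge\max\{h,4\}$ is so large that $K\beta_{n_0}\le1$.
\end{proof}
The risk bounds are proved in Appendix~\ref{app:risk}.

\subsection{Removing the variance floor}\label{sec:floor}
For $n<4$, use $\bar X_n\pm(\alpha n)^{-1/2}$. Otherwise put
$D_j=\min\{(X_{2j}-X_{2j-1})^2,1\}$. Let $\ell$ be the first index with
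$\sum_{j\le\ell}D_j\ge6\log n$, capped at $\lfloor n/4\rfloor$. Let
$\widehat\sigma_0$ be the largest member of $\{1,1/2,1/4,\dots\}$ with
$\widehat\sigma_0^2\le3\log n/(2\ell)$. Apply Proposition~\ref{prop:floor}, with
floor $\widehat\sigma_0$, to the last $n-2\ell$ observations.

\begin{theorem}[Upper bounds]\label{thm:upper}
This interval depends only on $(p,M,\alpha)$ and the data, and it is
martingale-valid for $\cP_{p,M}$ at every $n$. For every $\sigma_0>0$,
\[
 \Rl\le\Rend=O(n^{2/p-3/2})\quad(2<p<4),\qquad
 \Rl=O\Bigl(\frac1n\Bigr),\ \ \Rend=O\Bigl(\frac{\sqrt{\log n}}n\Bigr)\quad(p\ge4).
\]
\end{theorem}
\begin{proof}
Coverage holds conditionally on $\F_{2\ell}$. Now take an iid law with
$\sigma\ge\sigma_0$, and let $\vartheta=\E D_1\le2\sigma^2$. For every $b\ge1$,
\[
 \vartheta\ge b^{-2}\,\E(X_2-X_1)^2\ind\{|X_2-X_1|\le b\}
 \ge b^{-2}(2\sigma_0^2-2^qb^{2-q}).
\]
So $\vartheta$ is bounded below in terms of $(q,\sigma_0)$. For large $n$,
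Chernoff's bounds give $3\log n\le\vartheta\ell\le13\log n$ with probability at
least $1-2/n$. On this event $\vartheta/36\le\widehat\sigma_0^2\le\sigma^2$, so
Proposition~\ref{prop:floor} applies with one of finitely many floors. Off this
event, the interval still lies in the set $J$ of the retained observations,
which adds $O(n^{-3/2}\sqrt{\log n})$ to either risk.

It remains to compare the benchmark of the retained data with $I_n^*$. Wald's
identities give $\E\ell=O(\log n)$ and $\E S_{2\ell}^2=O(\log n)$. Deleting the
pilot therefore changes the benchmark's center by $O(\sqrt{\log n}/n)$ and its
length by $O(n^{-3/2}\log n)$ in expectation.
\end{proof}

Bounded and sub-Gaussian classes have bounded fourth moments, so the case $p=4$
applies to them.

\section{Lower bounds and the cost of martingale validity}\label{sec:lower}

Say that $\cP$ \emph{surrounds} $N(0,\sigma_0^2)$ if, for some $\delta_0>0$, it
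contains every symmetric law whose density is within a factor $1\pm\delta_0$ of
that normal density. This holds for $\cP_{p,M}$ when $\sigma_0^p\E|Z|^p<M$. It
holds for the $s$-sub-Gaussian class when $\sigma_0<s$, since such a law has
\[
 \E\cosh(\lambda\xi)\le1+(1+\delta_0)(e^{\lambda^2\sigma_0^2/2}-1)
 \le e^{(1+\delta_0)\lambda^2\sigma_0^2/2}.
\]

\begin{proposition}[The cost of estimating the variance]\label{prop:lecam}
Let $\sigma_0^p\E|Z|^p<M$. Over $\cP_{p,M}$, every interval satisfies
$\Rend\ge\Rl\ge cn^{2/q-3/2}$ for some $c>0$ and all large $n$, where
$q=\min\{p,4\}$. Over the $s$-sub-Gaussian class with $\sigma_0<s$, the same
holds with $q=4$.
\end{proposition}
\begin{proof}
Let $P_0=N(0,\sigma_0^2)$. If $q=4$, let $P_1=N(0,\sigma_0^2(1+n^{-1/2}))$. If
$q<4$, obtain $P_1$ by mixing $P_0$ with weight $a/n$ on the symmetric two-point
law at $\pm n^{1/p}$, for a small fixed $a\le1/2$. For large $n$ both laws lie
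in the class, their $n$-fold products are within $1/2$ in total variation, and
their values of $|I_n^*|$ differ by at least $c'n^{2/q-3/2}$. Le Cam's two-point
bound gives the claim.
\end{proof}

The next bound is different, because it comes from validity alone.

\begin{theorem}[The logarithm is necessary]\label{thm:log}
Suppose $\cP$ surrounds $N(0,\sigma_0^2)$, and let $I_n$ be martingale-valid.
Under iid $N(\mu,\sigma_0^2)$ sampling, for all large $n$,
\[
 \Rend\ \ge\ \sup_{|\mu|\le2\sigma_0}\E_\mu\,\mathrm{Leb}(I_n\setminus I_n^*)
 \ \ge\ c\,\sigma_0\frac{\sqrt{\log n}}n,
\]
where $c>0$ depends only on $\alpha$.
\end{theorem}
\begin{proof}
The first inequality is immediate. For the second, take $\sigma_0=1$ and let the
$\xi_i$ be iid standard normal. We raise the conditional variance slightly
whenever the sum is just below the rejection threshold $t=z\sqrt n$. Each of
about $\log n$ time scales contributes a gain, while the likelihood ratio stays
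bounded.

\step{Step 1: construct the perturbation.}
The even function $H(x)=e^{-1/2}-\cos x$ has $\E H(Z)=0$ and
$\E Z^2H(Z)=e^{-1/2}$. For $m=n-i\in[n^{1/2},n^{3/4}]$, put
\[
 W_i=\{t-2\sqrt m\le S_{i-1}\le t-\sqrt m\},\qquad
 \theta_i=\frac{\delta\,\ind_{W_i}}{\sqrt{m\log n}},
\]
where $\delta>0$ is a small constant. For other $i$, put $\theta_i=0$. Let
$M_i=\sum_{j\le i}\theta_jH(\xi_j)$, and let $\tau$ be the first time that
$|M_i|>1/4$, or $n$ if there is none. For large $n$, the martingale
$1+M_{i\wedge\tau}$ lies in $[1/2,3/2]$. It is the density process of a law $Q$.
Under $Q$, the conditional density of $\xi_i$ is
\[
 \phi(x)\Bigl\{1+\frac{\theta_i\ind\{i\le\tau\}H(x)}{1+M_{(i-1)\wedge\tau}}\Bigr\}.
\]
This is symmetric and uniformly $(1+o(1))\phi$, so $Q$ satisfies \eqref{model}.

\step{Step 2: stopping is unlikely near the threshold.}
Fix $i$ in the active range and condition on $S_{i-1}=x$, where $|x|\le t$. For
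$j<i$, put $d=i-j$. Given $\F_{j-1}$, the variable $\xi_j$ is now normal with
mean $a_j=(x-S_{j-1})/d$ and variance $1-1/d$. Hence $H(\xi_j)$ has conditional
mean
\[
 e^{-1/2}-e^{-(1-1/d)/2}\cos a_j=O(1/d+a_j^2).
\]
Moreover $\E a_j^2\le x^2/(i-1)^2+1/d=O(1/d)$. The compensator of $M$ therefore
has expected total variation $O(n^{-1/4}\log n)$. The martingale part has
variance at most $4\E\sum_j\theta_j^2\le8\delta^2$. By the inequalities of
Markov and Doob, for small $\delta$ and large $n$,
\[
 \Pp(\tau\ge i\mid S_{i-1}=x)\ge1/2 .
\]

\step{Step 3: compute the gain.}
Let $F_m(x)=\Pp(|x+\sqrt mZ|>t)$. On $W_i$ we have
$F_m''(S_{i-1})\ge2\phi(2)/m$, while $\|F_m'''\|_\infty=O(m^{-3/2})$. Taylor's
formula gives $\E_{i-1}H(\xi_i)F_m(S_i)\ge c/m$ on $W_i$, for large $n$. Also
$\Pp(W_i)\ge c\sqrt{m/n}$. Consequently, with $c$ changing from line to line,
\begin{align*}
 Q(|S_n|>t)-\alpha
 &=\sum_i\E\bigl[\theta_i\ind\{i\le\tau\}H(\xi_i)F_{n-i}(S_i)\bigr]\\
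 &\ge\frac c{\sqrt{n\log n}}\sum_{n^{1/2}\le m\le n^{3/4}}\frac1m
 \ \ge\ c\sqrt{\frac{\log n}n}.
\end{align*}

\step{Step 4: convert probability into length.}
Shift $Q$ by $\mu$. The benchmark misses $\mu$ exactly when $|S_n|>t$, whereas
$I_n$ misses it with probability at most $\alpha$. Since the likelihood ratio is
at most $3/2$, for every $\mu$
\[
 \Pp_\mu(\mu\in I_n\setminus I_n^*)\ge c\sqrt{\log n/n}.
\]
Let $p_\nu(x)$ be the Gaussian sample density, a multiple of
$e^{-n(\bar x-\nu)^2/2}$ as a function of $\nu$. Then
$p_\nu(x)\ge e^{-1/2}p_\mu(x)$ whenever $\nu$ is within $n^{-1/2}$ of $\mu$ on
the side of $\bar x$. So $p_\mu\le\sqrt{en}\int_{-2}^2p_\nu\,d\nu$ for
$|\mu|\le1$. By Fubini's theorem,
\[
 2c\sqrt{\frac{\log n}n}\le\int_{-1}^1\Pp_\mu(\mu\in I_n\setminus I_n^*)\,d\mu
 \le\sqrt{en}\int_{-2}^2\E_\nu\,\mathrm{Leb}(I_n\setminus I_n^*)\,d\nu .\qedhere
\]
\end{proof}

Theorem~\ref{thm:upper}, Proposition~\ref{prop:lecam}, and
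Theorem~\ref{thm:log} establish the table in the introduction. The lower bounds
require $\sigma_0^p\E|Z|^p<M$, or $\sigma_0<s$ in the sub-Gaussian case.

\begin{remark}[Iid validity avoids the logarithm]
Let $p\ge4$, and let $\widehat\sigma_n$ be the sample standard deviation. The
interval
$\bar X_n\pm(z+K/\sqrt n)\max\{\widehat\sigma_n,\sigma_0\}/\sqrt n$ has
$\Rend=O(1/n)$, and it is iid-valid for suitable $K$ and large $n$. For
$\sigma\le z\sigma_0\sqrt\alpha$, validity follows from Chebyshev's inequality.
For larger $\sigma$, use the theorem of Bentkus and G\"otze~\cite{BG} that
Student's statistic is within $C\E|\xi|^3/(\sigma^3\sqrt n)$ of $N(0,1)$ in
Kolmogorov distance.
\end{remark}

\section{Conclusion}
For envelope classes, Gaussian efficiency is equivalent to a uniform
$o(t^{-2})$ tail bound. Under a moment bound, finite-sample validity under
martingale dependence costs no more, in order, than estimating the variance,
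apart from an unavoidable factor $\sqrt{\log n}$ in the endpoints when $p\ge4$.

The two results use different intervals. The first has explicit constants and
an almost-sure limit. The second has optimal expected error, with constants
$h,K,n_0$ that come from the proofs and have not been evaluated numerically.
Neither is tuned for moderate samples, and we report no experiments. We have not
treated the confidence sequences or ellipsoids of~\cite{RM}.

\appendix

\section{The audited Wald interval: proof of Theorem~\ref{thm:suff}}\label{app:suff}

Put $V_j=\sum_{i\le j}[\xi_i]_T^2$ and $\varsigma_j=\sqrt{V_j/j}$. Clipping is
$1$-Lipschitz, so the triangle inequality in $\ell^2$ gives
\begin{equation}\label{A1}
 |s_j-\varsigma_j|\le|\bar X_n-\mu| .
\end{equation}
Split $\xi_i$ into its clipped part and its excess, and center each part
conditionally. For every stopping time $\nu\le j$, this gives
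\begin{equation}\label{A2}
 \E|S_\nu|\le(\E V_\nu)^{1/2}+2jg(T).
\end{equation}
With clipping level $1$, \eqref{A2} and Markov's inequality settle the sample
sizes with no admissible $\eps$. For the others, we have $\eps\le1/20$,
$\sqrt N\ge\eps^{-31}$, $k\le2\eps^8n$, and $0<t\le1/\eps$.

\step{Step 1: localize the mean.}
By \eqref{A2} and \eqref{tuning},
$\E|\bar X_n-\mu|\le T/\sqrt n+2g(T)\le2\eps^{30}$. Thus
$|\bar X_n-\mu|\le\eps^6$ outside an event of probability $2\eps^{24}$. This
handles the fallback. Let $\mathcal G$ be the event that this localization and
the audit both hold. By \eqref{A1}, $\mathcal G$ is contained in the
$\F_k$-measurable event $B=\{\eps/2\le\varsigma_k\le2/\eps\}$, and on
$\mathcal G$
\begin{equation}\label{A3}
 |\varsigma_n^2/\varsigma_k^2-1|\le\gamma:=\eps^3,\qquad
 s_n/\varsigma_k\ge1-4\eps^5 .
\end{equation}

\step{Step 2: control one heat update.}
Let $F(v,x)=\Phi((x-t)/\sqrt v)$, so that $F_v=F_{xx}/2$. For $v\ge\gamma$,
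\[
 |F_x|\le0.4\gamma^{-1/2},\quad |F_v|\le0.13\gamma^{-1},\quad
 |F_{xxx}|\le0.4\gamma^{-3/2},\quad |F_{xxxx}|\le0.6\gamma^{-2}.
\]
The second derivative of $u\mapsto F(v-u^2,x+u)$ is $-2uF_{xxx}+u^2F_{xxxx}$.
Hence, for $v\ge2\gamma$ and $u_*\le\sqrt\gamma$,
\begin{equation}\label{A4}
 \bigl|F(v-[u]_{u_*}^2,x+u)-F(v,x)-uF_x(v,x)\bigr|\le
 \begin{cases}
 |u|^3\gamma^{-3/2}/4,&|u|\le u_*,\\
 |u|\gamma^{-1/2},&|u|>u_*.
 \end{cases}
\end{equation}
The second case uses only the bounds on $F_x$ and $F_v$.

\step{Step 3: start the potential at time $k$.}
On $B$, define for $i\ge k$
\[
 x_i=\frac{S_i}{\varsigma_k\sqrt n},\qquad
 v_i=1+4\gamma-\frac{V_i}{n\varsigma_k^2},\qquad
 u_*=\frac T{\varsigma_k\sqrt n}\le3\eps^{29}.
\]
Then $1\le v_k\le1+4\gamma$. Apply \eqref{A2} at the first time that $V_j$
exceeds $4k/\eps^2$, capped at $k$. On $B$ this time equals $k$, and the stopped
$V$ is always at most $9\eps^6n$. Hence $\E|S_k|\ind_B\le4\eps^3\sqrt n$ and
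$\E|x_k|\ind_B\le8\eps^2$. The bounds on $F_x$ and $F_v$, now with $v\ge1$, give
\[
 \E F(v_k,x_k)\ind_B\le\Phi(-t)+4\eps^2 .
\]

\step{Step 4: bound the miscoverage.}
Let $\nu$ be the first $i\ge k$ with $v_i<2\gamma$, capped at $n$. Sum
\eqref{A4} over $k<i\le\nu$. The linear terms have mean zero. The squared
clipped increments total at most $2$, so the small increments contribute at most
$u_*\gamma^{-3/2}/2\le\eps^2$. The large increments contribute at most
$(2/\eps)\sqrt n\,g(T)\gamma^{-1/2}\le2\eps^{3/2}$ in expectation. Thus
\[
 \E F(v_\nu,x_\nu)\ind_B\le\Phi(-t)+5\eps^2+2\eps^{3/2}.
\]
On $\mathcal G$, \eqref{A3} gives $3\gamma\le v_n\le5\gamma$, and so $\nu=n$. If
also $\mu<L_n$, then $x_n>(t+4\eps)(1-4\eps^5)\ge t+3\eps$. Since
$\Phi(-y)\le1/(2y^2)$ for $y>0$, it follows that $F(v_n,x_n)\ge1-5\eps/18$.
Therefore
\[
 \Pp(\mathcal G,\ \mu<L_n)\le\Phi(-t)+5\eps^2+2\eps^{3/2}+5\eps/18\le\Phi(-t)+\eps .
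\]
The other side is symmetric. The total error is at most
$2\Phi(-t)+2\eps+2\eps^{24}\le\alpha$.

\step{Step 5: the iid limit.}
The quantities $\eps$ and $T$ depend only on $N$, and $T\to\infty$. Hence
$\sigma_N^2:=\E[\xi]_T^2\to\sigma^2$. Kolmogorov's inequality gives
\[
 \Pp\Bigl(\max_{j\le N}|V_j-j\sigma_N^2|>\eps^{15}N\Bigr)
 \le\frac{\E[\xi]_T^4}{\eps^{30}N}\le\E\min\{|\xi|^3N^{-1/2},N\}.
\]
The sum of the right side over powers of two is at most a constant times
$\sigma^2$. By Borel--Cantelli, almost surely both $\varsigma_k^2$ and
$\varsigma_n^2$ are eventually within $2\eps^7$ of $\sigma_N^2$. The law of the
iterated logarithm gives $|\bar X_n-\mu|=O(N^{-1/4})=O(\eps^{15})$ almost
surely. By \eqref{A1}, $|s_k-s_n|=O(\eps^7)$ and $s_n\to\sigma$. The audit
eventually passes, and $t+4\eps\to z$. \qed

\section{The weighted sum: proof of Proposition~\ref{prop:tail}}\label{app:tail}

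Constants in this appendix depend only on $(q,\sigma_0)$. Those in
Lemma~\ref{lem:step} and in the proof of Lemma~\ref{lem:density} do not depend
on $h$. Define
\[
 x_i=\sum_{j\le i}a_j\xi_j,\qquad Y_i=Y_i(t)=\frac{x_i-t}{\sqrt{r_i}},\qquad
 u_i=\lambda_i\xi_i,\qquad e_i=\lambda_i(\mu-c_i).
\]
Then $Y_0=Y_1=-t$ and $Y_i=(Y_{i-1}+u_i)\sqrt{\chi(u_i+e_i)}$. Put
\[
 s=\min\{q,3\},\qquad \rho(y)=\frac1{1+y^2},\qquad
 \psi(y)=\frac{(1-y^2)\phi(y)}3 .
\]
At step $i$ we abbreviate $m=m_{i-1}$ and $y=Y_{i-1}$. The effect of estimating
the mean is measured by $d_i=|c_i-\mu|$ and $\delta_i=d_i^2/m+d_im^{-3/2}$. Since
$\E d_i^2\le4/i$, splitting the sums at $i=N/2$ gives
\begin{equation}\label{B1}
 \sum_i\E\delta_i\le CN^{-1/2},\qquad \sum_i\sqrt{N/m_{i-1}}\,\E\delta_i\le C .
\end{equation}

\begin{lemma}[One update]\label{lem:step}
On $\{2\le i\le\tau\}$,
\begin{equation}\label{B2}
 |\E_{i-1}\Phi(Y_i)-\Phi(y)|+
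 \bigl|\E_{i-1}\sqrt{r_{i-1}/r_i}\,\phi(Y_i)-\phi(y)\bigr|
 \le C\{m^{-s/2}\rho(y)+\delta_i\}.
\end{equation}
If $q=4$, then also
\begin{align}
 \E_{i-1}\Phi(Y_i)-\Phi(y)&=\psi(y)\E_{i-1}u_i^3+O(m^{-2}\rho(y)+\delta_i),\label{B3}\\
 \E_{i-1}\psi(Y_i)-\psi(y)&=-\tfrac32\psi(y)\E_{i-1}u_i^2
 +O(m^{-3/2}\rho(y)+\delta_i),\label{B4}\\
 \E_{i-1}|\psi(Y_i)-\psi(y)|&\le Cm^{-1/2}\{\rho(y)+d_i\}.\label{B5}
\end{align}
\end{lemma}
\begin{proof}
Let $H(x,w)=\chi(w)^{\nu/2}f(x\sqrt{\chi(w)})$, where $(f,\nu)$ is $(\Phi,0)$,
$(\phi,1)$, or $(\psi,0)$. The function $\chi$ takes values in $[1,2]$ and has
bounded derivatives. So $H$ is bounded, and its partial derivatives of orders
one through four are $O(\rho(x))$ uniformly in $w$. Since $H$ is even in $w$, we
have $H_w(x,0)=0$, and therefore
\[
 H(y+u,u+e)-H(y+u,u)=H_{ww}(y,0)\,ue+O(e^2+|e|u^2).
\]
At $(u,e)=(u_i,e_i)$, this has conditional mean $O(\delta_i)$.

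Because $\sqrt{\chi(u)}=1+u^2/2+O(u^4)$, the function $u\mapsto H(y+u,u)$ has
quadratic Taylor coefficient $(f''+yf'+\nu f)/2$. In the three cases this equals
$0$, $0$, and $-3\psi/2$. In the first case the cubic coefficient is
$\phi(y)\{1/2-y^2/2+(y^2-1)/6\}=\psi(y)$. For $|u|\le1$, the remainder after
order $j\le3$ is $O(|u|^{j+1}\rho(y))$.

For $|u|>1$, we have $|H(y+u,u)-H(y,0)|\le Cu^2\rho(y)$. This follows from the
gradient bound if $|u|\le|y|/2$, and from boundedness otherwise, since then
$u^2\rho(y)\ge1/5$. All nonconstant Taylor coefficients are $O(\rho(y))$. So for
all $u$, the remainder after order two is $O(|u|^s\rho(y))$, and the remainder
after order three is $O(u^4\rho(y))$. Taking conditional expectations proves
\eqref{B2}--\eqref{B4}. The same estimates give
$|\psi(Y_i)-\psi(y)|\le C(|u_i|+u_i^2)\rho(y)+C|e_i|$, which proves \eqref{B5}.
\end{proof}

The errors above are concentrated near the threshold. The next lemma shows that
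the process is rarely there when little budget remains.

\begin{lemma}[Anticoncentration]\label{lem:density}
If $h$ is large enough, then for all $i$ and $t$,
\[
 \E\rho(Y_i)\ind\{i\le\tau\}\le C\sqrt{m_i/N}.
\]
\end{lemma}
\begin{proof}
The variable $x_i+\sqrt{r_i}Z$ has density $t\mapsto\E r_i^{-1/2}\phi(Y_i(t))$.
Let $\omega$ be the supremum of this density over $t$ and $i\le n$. It is finite
because $r_i\ge2^{-i}$. On $\{i\le\tau\}$, check \eqref{check1} gives
$r_i\le r_{i-1}\le\varrho^2:=4m_i/N$. If also $|Z|\le1$, then
\[
 \rho(Y_i)\le\rho\Bigl(\frac{x_i-t}\varrho\Bigr)
 \le4\rho\Bigl(\frac{x_i+\sqrt{r_i}Z-t}\varrho\Bigr).
\]
Since $\int\rho=\pi$, taking expectations yields
\begin{equation}\label{B6}
 \E\rho(Y_i)\ind\{i\le\tau\}\le C\omega\sqrt{m_i/N}.
\end{equation}
Now telescope $r_i^{-1/2}\phi(Y_i)$ using \eqref{B2}. On $\{i\le\tau\}$ we have
$r_{i-1}^{-1/2}\le\sqrt{2N/m_{i-1}}$. Hence \eqref{B1} and \eqref{B6} give
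\[
 \omega\le C+C\omega\sum_{m>h}m^{-s/2}.
\]
As $s>2$, we can fix $h$ so that the coefficient of $\omega$ on the right is at
most $1/2$. Then $\omega\le2C$, and \eqref{B6} finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tail}]
We compare the rejection indicator with a potential, and then bound the drift of
that potential.

\step{Step 1: the terminal comparison.}
For $m\ge1$ and $|\theta|\le C_0m^{-1/2}$, there is $C=C(C_0)$ with
\begin{equation}\label{B7}
 \ind\{y>3\sqrt{\log m}\}\le\Phi(y)+\theta\psi(y)+Cm^{-2}\rho(y).
\end{equation}
If $|y|>3\sqrt{\log m}$, this holds because
$\Phi(-|y|)+|\theta\psi(y)|\le C\rho(y)e^{-y^2/4}$. Otherwise use
$|\psi(y)|\le C(1+|y|)^3\Phi(y)$, which gives $\Phi+\theta\psi\ge0$ for large
$m$. The finitely many remaining $m$ are absorbed into $C$. By
Lemma~\ref{lem:density},
\[
 \E m_\tau^{-2}\rho(Y_\tau)\le CN^{-1/2}\sum_im_i^{-3/2}\le CN^{-1/2}.
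\]
The event in the proposition is $\{Y_\tau>3\sqrt{\log m_\tau}\}$. It therefore
suffices to find $\theta_\tau=O(m_\tau^{-1/2})$ such that
\begin{equation}\label{B8}
 \E[\Phi(Y_\tau)+\theta_\tau\psi(Y_\tau)]\le\Phi(-t)+C\beta_n .
\end{equation}

\step{Step 2: the case $q<4$.}
Take $\theta_\tau=0$. By \eqref{B1}, \eqref{B2}, and Lemma~\ref{lem:density},
the total drift of $\Phi(Y_i)$ is at most
\[
 CN^{-1/2}\sum_{m\le N}m^{(1-s)/2}\le Cn^{1-s/2}\log n .
\]
This is $O(\beta_n)$, because $s/2-1>1-2/q$ for $2<q<4$.

\step{Step 3: the case $q=4$.}
The drift of $\Phi(Y_i)$ through time $k$ is $O(n^{-1/2})$, since $m\ge n/2$
there. On $\{\tau\le k\}$ take $\theta_\tau=0$. On $\{\tau>k\}$, define for
$k\le i\le\tau$
\[
 \theta_i=\kappa m_i^{-1/2}-\Gamma_i,\qquad
 W_i=\underbrace{\Phi(Y_i)}_{\text{Gaussian potential}}
 +\underbrace{\theta_i\psi(Y_i)}_{\text{Edgeworth term}},
\]
with $\Gamma_k=0$. Introducing the second term at time $k$ costs $O(n^{-1/2})$.
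Write $\Delta$ for the increment at a step $k<i\le\tau$. By \eqref{check2},
\begin{align*}
 \theta_{i-1}&=\kappa m^{-1/2}+O(m^{-(1+\eta)/2}),\\
 \Delta\theta&=m^{-3/2}\bigl(\tfrac32\kappa R_i^2-R_i^3\bigr)+O(m^{-5/2})
 =O(m^{-3/2+3\eta}).
\end{align*}
In particular $\theta_\tau=O(m_\tau^{-1/2})$. Expand
\[
 \Delta W=\Delta\Phi+\theta_{i-1}\Delta\psi+\psi(y)\Delta\theta
 +\Delta\theta\,\Delta\psi .
\]
Let $\zeta=\xi_i/\sqrt{v_n}=\sqrt m\,u_i$. By \eqref{B3} and \eqref{B4}, the
first two terms have conditional mean
\[
 m^{-3/2}\psi(y)\,\E_{i-1}\bigl(\zeta^3-\tfrac32\kappa\zeta^2\bigr)
 +O\bigl(m^{-(3+\eta)/2}\rho(y)+\delta_i\bigr).
\]
The fourth-moment bound and the Lipschitz property of clipped powers give
\[
 |\E_{i-1}(R_i^j-\zeta^j)|\le C(m^{-\eta}+m^{2\eta}d_i),\qquad j=2,3.
\]
So the third term cancels the leading part of the first two. The fourth term is
controlled by \eqref{B5}. With $\eta=1/20$, we obtain
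\[
 |\E_{i-1}\Delta W|\le C\bigl\{m^{-(3+\eta)/2}\rho(y)+m^{-7/5}d_i+\delta_i\bigr\}.
\]
Sum this using Lemma~\ref{lem:density}, \eqref{B1}, and $\E d_i\le Cn^{-1/2}$
for $i>k$. The series $\sum m^{-1-\eta/2}$ and $\sum m^{-7/5}$ converge. The
total drift is thus $O(n^{-1/2})$, which proves \eqref{B8}.
\end{proof}

\section{The weighted interval: risk bounds in Proposition~\ref{prop:floor}}\label{app:risk}

Let the data be iid with $\sigma_0\le\sigma\le1$, and let $n\ge n_0$. Constants
now depend only on $(q,\sigma_0,\alpha)$. We use two standard martingale
inequalities~\cite{Burk}:
\begin{equation}\label{C1}
 \E\max_j|M_j|^r\le C_r\sum_j\E|M_j-M_{j-1}|^r\quad(1<r\le2),\qquad
 \E|M_n|\le C\,\E\langle M\rangle_n^{1/2}.
\end{equation}
The first, together with the Marcinkiewicz--Zygmund inequality, gives
\[
 \|d_i^2\|_{q/2}\le C/i,\qquad \|v_i-\sigma^2\|_{q/2}\le Ci^{2/q-1}.
\]

\step{Step 1: the budget stays on schedule.}
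Let $\Lambda_i=\log(Nr_i/m_i)$ and $\Lambda_i^*=\max_{j\le i\wedge\tau}|\Lambda_j|$.
We have $\Lambda_1=O(1/N)$. For $2\le j\le\tau$, with $m=m_{j-1}$ and
$w=u_j+e_j$, the increment of $\Lambda$ is $\log\{m/(m-1)\}-\log\chi(w)$. Also
\[
 0\le w^2-\log\chi(w)\le C\min\{w^2,w^4\}\le C(|u_j|^q+e_j^2).
\]
The conditional mean of the increment is therefore
$O((|v_j-\sigma^2|+d_j^2)/m+m^{-q/2})$. The $L^{q/2}$ norms of these means, for
$j\le i$, sum to at most
\[
 CN^{2/q-1}\{1+\log(N/m_i)\}+Cm_i^{1-q/2}\le Cm_i^{2/q-1}.
\]
The centered increments have $L^{q/2}$ norm $O(1/m)$. Hence \eqref{C1} gives
\begin{equation}\label{C2}
 \|\Lambda_i^*\|_{q/2}\le Cm_i^{2/q-1}.
\end{equation}
By Markov's inequality, check \eqref{check1} causes a stop by time $i$ with
probability at most $Cm_i^{1-q/2}$.

\step{Step 2: the skewness check rarely fails.}
Let $q=4$. By Chebyshev's inequality, outside an event of probability
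$O(n^{-3/5})$ the following hold. Both $|c_n-\mu|$ and $|v_n-\sigma^2|$ are at
most $n^{-1/5}$, and the average of $[\xi_j/\sigma]_{n^\eta}^3$ over $j\le k$ is
within $n^{-\eta}$ of its mean. Condition on such a pilot.

For a clipping level $L\le N^\eta$, replacing $(X_j-c_n)/\sqrt{v_n}$ by
$\xi_j/\sigma$ changes a clipped square or cube by
$O(L^3n^{-1/5})=O(n^{-\eta})$. Removing the clipping changes its mean by
$O(1/L)$. Hence, with $\kappa_0=\E\xi^3/\sigma^3$ and $m=m_{j-1}$,
\[
 \kappa=\kappa_0+O(n^{-\eta}),\qquad \E_kR_j^3=\kappa_0+O(m^{-\eta}),\qquad
 \E_kR_j^2=1+O(m^{-\eta}).
\]
It follows that $|\E_k\Gamma_i|\le Cm_i^{-1/2-\eta}$. This is at most half the
tolerance in \eqref{check2} once $m_i$ exceeds a constant. The summands of
$\Gamma_i$ are conditionally independent, and their squared ranges total
$O(m_i^{-2+6\eta})$. By Hoeffding's inequality, \eqref{check2} fails at time $i$
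with probability at most $C\exp(-c\sqrt{m_i})$.

Combining Steps 1 and 2, for every $q$ and $m\ge1$,
\begin{equation}\label{C3}
 \Pp(m_\tau\ge m)\le Cm^{1-q/2}+Cn^{-3/5}\ind\{q=4\}.
\end{equation}
Put $r=\min\{q/2,6/5\}$. Summing these tails, and using $(3-q)/2<2/q-1/2$, gives
\begin{equation}\label{C4}
 \E\sqrt{m_\tau\log m_\tau}\le C\sqrt n\,\beta_n,\qquad
 \|m_\tau\|_r\le Cn\beta_n .
\end{equation}

\step{Step 3: the weights are nearly constant.}
Let $b_i=\sigma\sqrt N\,a_i$ and $B=\sum_ib_i$. For $2\le i\le\tau$, we have
$b_i=\sigma v_i^{-1/2}e^{\Lambda_{i-1}/2}$. This is bounded above and away from
zero, and
\[
 |b_i-1|\le C(|v_i-\sigma^2|+\Lambda_{i-1}^*).
\]
With \eqref{C2} and \eqref{C4}, this gives
\begin{equation}\label{C5}
 \|B-n\|_r\le Cn\beta_n .
\end{equation}
Consider the martingale sum $D=\sum_{i\le\tau}(b_i-1)\xi_i$. If $q=4$, then
\[
 \E D^2\le C\sum_i(1/i+1/m_i)\le C\log n .
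\]
If $q<4$, split $i\le k$ into the blocks $2^j<i\le2^{j+1}$, and split $i>k$ into
the blocks $2^j\le m_i<2^{j+1}$. On each block $v_i$ is constant, and the
expected maximum of $|b_i-1|\ind\{i\le\tau\}$ is $O(2^{j(2/q-1)})$. By
\eqref{C1}, the block contributes $O(2^{j(2/q-1/2)})$ to $\E|D|$. The sum is
geometric, so $\E|D|\le C\sqrt n\,\beta_n$.

\step{Step 4: the length and the center.}
On $\{\tau>n/2\}$ we have $B\ge cn$ and $r_\tau\le4m_\tau/N$. The half-width of
$\widetilde I_n$ then differs from $z\sigma/\sqrt n$ by at most
\[
 \frac C{\sqrt n}\Bigl\{\frac{|B-n|}n+\beta_n+\sqrt{\frac{m_\tau\log m_\tau}n}\Bigr\}.
\]
This has mean $O(\beta_n/\sqrt n)$. The center satisfies
\begin{equation}\label{C6}
 \widehat\mu-\bar X_n=\frac DB-\frac{S_n-S_\tau}B+\frac{S_n(n-B)}{nB}.
\end{equation}
The first term was bounded in Step 3. For the second,
$\E|S_n-S_\tau|\le\E\sqrt{m_\tau}\le C\sqrt n\,\beta_n$.

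For the third, write $S_n=S'+S''$, where $S'$ is the centered sum of the
$[\xi_i]_{\sqrt n}$. Rosenthal's inequality bounds each fixed moment of
$S'/\sqrt n$, and $\E|S''|\le2n^{(3-q)/2}$. H\"older's inequality, \eqref{C5},
and $|B-n|\le Cn$ give
\[
 \E|S_n(n-B)|\le Cn^{3/2}(\beta_n+n^{1-q/2})\le Cn^{3/2}\beta_n .
\]
So on $\{\tau>n/2\}$, each term of \eqref{C6} has $L^1$ norm
$O(\beta_n/\sqrt n)$, with one exception. When $q=4$, the term $D/B$ has $L^2$
norm $O(\sqrt{\log n}/n)$.

\step{Step 5: the fallback.}
Since $z\le\alpha^{-1/2}$, the benchmark lies inside $J_n$ at distance at least
$c\sqrt{\log n/n}$ from its endpoints. The reported interval lies in $J_n$, so
both losses are always $O(\sqrt{\log n/n})$. It suffices to show that the events
$\{\tau\le n/2\}$ and $\{\tau>n/2,\ \widetilde I_n\not\subseteq J_n\}$ have
probability $O(\beta_n/\sqrt{\log n})$.

For the first, use \eqref{C3}. On the second, the half-width error or a term of
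\eqref{C6} exceeds $c\sqrt{\log n/n}$. Markov's inequality gives the required
bound for each of these except $D/B$ when $q=4$. For that term, Chebyshev's
inequality gives $O(1/n)$. Together with Step 4, this proves both risk bounds.
\qed

\end{document}
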